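\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathbf{D}}
\title[The socle of the last term: the one-sided case]
{The socle of the last term in a minimal injective resolution: the one-sided case}
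\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $C$ be a semidualizing complex over Noetherian rings with finite left injective dimension $n$.
We prove that the failure of the last term of its minimal injective resolution to have an essential socle
is controlled by the functor $\Ext^{n+1}(-,C)$ on right modules. In particular, the socle is essential for
every dualizing complex, which extends a theorem of Huang and Zhao on Gorenstein rings.
For bimodules over fully bounded Noetherian rings, no homological condition on the right is needed.
In general some condition is needed: for every $n\geq 2$ we construct a left and right Noetherian ring
of left self-injective dimension $n$ for which the socle of the last term is not essential. For $n\geq3$ this socle is zero.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $M$ be a left module, or a bounded complex of left modules, over a ring $R$.
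We denote by $E^i(M)$ the term of degree $i$ in its minimal injective resolution,
and write $\id_RM=n$ when $E^n(M)$ is the last non-zero term.
``Noetherian'' with no side specified means left and right Noetherian.
A Noetherian ring is {\it Gorenstein} if $\id_RR$ and $\id_{R^{\op}}R$ are both finite.

Over a commutative Gorenstein ring, the last term $E^n(R)$ is a direct sum of injective envelopes of simple modules \cite{B}.
Iwanaga and Sato \cite[p.62]{IS} asked whether its socle remains non-zero, or even essential, for non-commutative Gorenstein rings.
Non-vanishing was proved under various extra hypotheses in \cite{FI,Ho,HW,IS}, among them full boundedness.
The last term was known to have an essential socle for
\begin{enumerate}
\item[{\rm (1)}] Auslander--Gorenstein rings \cite[Theorem 6]{IS}, and their modules of maximal finite injective dimension \cite[Theorem 2]{IM};
\item[{\rm (2)}] finitely generated modules of finite injective dimension over a module-finite algebra over a commutative Noetherian ring \cite[Corollary 3.5(2)]{GN};
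\item[{\rm (3)}] Wakamatsu tilting bimodules that have finite injective dimension on both sides and satisfy an Auslander-type condition \cite[Corollary 3.10]{SZH}.
\end{enumerate}
Huang and Zhao \cite[Theorem 1.2]{HZ} recently settled the problem. They showed that if $R$ is Gorenstein with $\id_RR=n$,
then $E^n(R)$ has an essential socle, and so does $E^n(M)$ whenever $\id_RM=n$.

This conclusion concerns only the left module $_RR$, but its proof needs $\id_{R^{\op}}R<\infty$.
That hypothesis is not automatic: Shaul \cite{Sh} has constructed a Noetherian ring with $\id_RR=1$ and $\id_{R^{\op}}R=\infty$.
We are thus led to the one-sided form of the problem.

\begin{question}\label{ques}
Let $R$ be a Noetherian ring with $\id_RR=n<\infty$. Must the socle of $E^n(R)$ be essential, or at least non-zero?
\end{question}

Our first result assumes finite injective dimension on one side only. It applies to all semidualizing complexes
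(see Section \ref{sec:preliminaries}), and hence to the ring itself and to Wakamatsu tilting bimodules.

\begin{theorem}\label{thm-A}
{\rm (Theorems \ref{thm-defect}, \ref{thm-essential} and \ref{thm-module})}
Let $R$ be left Noetherian, let $S$ be right Noetherian, and let $C$ be a semidualizing complex of $R$-$S$-bimodules with $\id_RC=n<\infty$.
\begin{enumerate}
\item[{\rm (1)}] Every non-zero submodule of $E^n(C)$ contains a non-zero submodule $V$ such that each proper factor module of $V$
is a subquotient of $\Ext^{n+1}_{S^{\op}}(L,C)$ for some finitely generated right $S$-module $L$.
\item[{\rm (2)}] If all these modules $\Ext^{n+1}_{S^{\op}}(L,C)$ are annihilated by an ideal $\mathfrak a$ with $R/\mathfrak a$ left Artinian,
then $E^n(C)$ has an essential socle. This applies to every dualizing complex.
\item[{\rm (3)}] If $C$ is a bimodule as in {\rm (2)}, then $E^n(M)$ has an essential socle for every module $M$
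with $\id_RM=n$ that has a finite resolution by modules in $\Add C$.
\end{enumerate}
\end{theorem}

Taking $C=R=S$ Gorenstein gives both parts of the theorem of Huang and Zhao.
Taking $C$ to be a bimodule removes the Auslander-type condition from \cite{SZH}.
Over fully bounded Noetherian (FBN) rings, one needs neither a duality nor a homological condition on the right.

\begin{theorem}\label{thm-B}
{\rm (Theorem \ref{thm-fbn})}
Let $R$ and $S$ be FBN rings, and let $M$ be an $R$-$S$-bimodule that is finitely generated on both sides.
If $\id_RM=n<\infty$, then $E^n(M)$ has an essential socle.
\end{theorem}

This answers Question \ref{ques} affirmatively for FBN rings, in particular for Noetherian PI rings.
With $S$ commutative, it contains the result of \cite{GN} quoted above.
For arbitrary Noetherian rings, both parts of Question \ref{ques} have a negative answer.

\begin{theorem}\label{thm-C}
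{\rm (Theorem \ref{thm-counter})}
For every $n\geq2$ there is a Noetherian ring $R$ with $\id_RR=n$ such that the socle of $E^n(R)$ is not essential.
If $n\geq3$, this socle is zero.
\end{theorem}

For $n=0$ the ring is quasi-Frobenius, so the socle is essential.
We do not decide Question \ref{ques} for $n=1$, nor whether the socle can vanish for $n=2$.

\section{Preliminaries}\label{sec:preliminaries}

In this section and the next, $R$ is a left Noetherian ring and $S$ is a right Noetherian ring.
We write $\D^{\geq j}$ and $\D^{\leq j}$ for the complexes whose cohomology lies in the indicated degrees.

\begin{lemma}\label{lem-last}
Let $M$ be a bounded complex of left $R$-modules with $\id_RM=n$, and let $V$ be a left $R$-module.
\begin{enumerate}
\item[{\rm (1)}] The restriction $\Ext^n_R(V,M)\to\Ext^n_R(U,M)$ is epic for every $U\subseteq V$.
\item[{\rm (2)}] If $V\subseteq E^n(M)$, then the class of the inclusion in $\Ext^n_R(V,M)$ has non-zero restriction to every non-zero submodule of $V$.
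\item[{\rm (3)}] If some class in $\Ext^n_R(V,M)$ has the property in {\rm (2)}, then $V$ embeds in $I^n$ for any injective resolution $I$ of $M$ that vanishes above degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\Ext^{n+1}_R(V/U,M)=0$.
For (2), suppose that the inclusion of $0\neq U\subseteq V$ equals $dg$, where $d:E^{n-1}(M)\to E^n(M)$ is the differential.
Then $g(U)$ is non-zero and meets the essential submodule $\Ker d$ trivially, which is impossible.
For (3), represent the class by a homomorphism $V\to I^n$. The class restricts to zero on its kernel, so that kernel is zero.
\end{proof}

For a bounded complex $C$ of $R$-$S$-bimodules, let $(-)^*$ denote both $\RHom_R(-,C)$ and $\RHom_{S^{\op}}(-,C)$.
These contravariant functors are adjoint to each other, and the biduality morphisms $\eta_X:X\to X^{**}$ satisfy $(\eta_X)^*\eta_{X^*}=1$.
We call $C$ {\it semidualizing} if its cohomology is finitely generated on both sides and $\eta_R$, $\eta_S$ are isomorphisms.
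It is {\it dualizing} if it also has finite injective dimension on both sides (cf. \cite[Definition 1.1]{YZ}).
A semidualizing complex concentrated in degree zero is a {\it Wakamatsu tilting bimodule}.

Fix a semidualizing complex $C$ with $\id_RC=n$, and an integer $b$ with $C\in\D^{\geq b}$.
The dual of any module lies in $\D^{\geq b}$. For a complex $Z$ of left $R$-modules,
\begin{equation}\label{eq-way}
Z\in\D^{\geq j}\ \Longrightarrow\ Z^*\in\D^{\leq n-j}.
\end{equation}
The next lemma is the first step of the proof of \cite[Theorem 3.2]{HZ}.

\begin{lemma}\label{lem-stable}
Every non-zero submodule of $E^n(C)$ contains a non-zero finitely generated submodule $V_0$ such that
$\Ext^n_R(V_0,C)\to\Ext^n_R(U,C)$ is an isomorphism for all $0\neq U\subseteq V_0$.
\end{lemma}

\begin{proof}
Take a non-zero finitely generated submodule $V'$ of the given one. The right $S$-module $\Ext^n_R(V',C)$ is Noetherian.
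Choose $0\neq V_0\subseteq V'$ so that the kernel of $\Ext^n_R(V',C)\to\Ext^n_R(V_0,C)$ is maximal, and apply Lemma \ref{lem-last}(1).
\end{proof}

The following facts are standard; compare \cite[Proposition 1.3]{YZ} and \cite[Lemma A]{Za}.

\begin{lemma}\label{lem-refl}
\begin{enumerate}
\item[{\rm (1)}] $\eta$ is an isomorphism on perfect complexes and on finitely generated right $S$-modules.
\item[{\rm (2)}] If $C$ is dualizing, then $\Ext^j_{S^{\op}}(L,C)=0$ for all $j>n$ and all finitely generated $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The perfect case follows from the definition. Truncating a resolution of a finitely generated right $S$-module $L$ gives, for each $m\geq0$,
a triangle $L'[m]\to G\to L$ with $G$ perfect and $L'$ a module. By \eqref{eq-way}, $L'[m]^{**}\in\D^{\leq n-b-m}$.
Letting $m$ grow, we see that $\eta_L$ is an isomorphism in every degree.

(2) The complex $L^*$ is bounded with finitely generated cohomology. Suppose that its top non-zero cohomology $X$ lies in degree $j>n$.
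Then there is a non-zero morphism $L^*\to X[-j]$. By (1) and its opposite-side version,
$$\Hom(L^*,X[-j])\cong\Hom(L^*,(X^*[j])^*)\cong\Hom(X^*[j],L).$$
The last group is zero because $X^*[j]\in\D^{\leq-1}$, a contradiction.
\end{proof}

We shall also use three classical results, due respectively to Krause, Jategaonkar and Lenagan; see \cite[Chapters 8 and 9]{GW}.

\begin{lemma}\label{lem-fbn}
\begin{enumerate}
\item[{\rm (1)}] Every non-zero left module over an FBN ring contains a copy of a non-zero left ideal of a prime factor ring.
\item[{\rm (2)}] Let $S$ be FBN. If $L$ is a finitely generated submodule of the injective envelope of a simple $S$-module, then $S/\operatorname{ann}L$ is Artinian.
\item[{\rm (3)}] A bimodule that is Noetherian on both sides and has finite length on one side has finite length on the other.
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

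The complex $C$ is as in Section \ref{sec:preliminaries}. Finitely generated left modules need not be reflexive here,
so we approximate them by perfect complexes.

\begin{theorem}\label{thm-defect}
Every non-zero submodule of $E^n(C)$ contains a non-zero finitely generated submodule $V$ with the following property.
For each $0\neq U\subseteq V$, the module $V/U$ is a subquotient of $\Ext^{n+1}_{S^{\op}}(L,C)$ for some finitely generated right $S$-module $L$.
\end{theorem}

\begin{proof}
Take $V_0$ as in Lemma \ref{lem-stable}, and identify all the modules $\Ext^n_R(U,C)$, $0\neq U\subseteq V_0$, with $N:=\Ext^n_R(V_0,C)$.
By Lemma \ref{lem-last}(2), $N\neq0$. Let $Q$ be its injective envelope.
For any complex $Y$ of right $S$-modules with bounded and finitely generated cohomology, we have
\begin{equation}\label{eq-colim}
\Hom_{S^{\op}}(H^n(Y),Q)\cong\Hom(Y,Q[-n])\cong\varinjlim_L\Hom(Y,L[-n]),
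\end{equation}
where $L$ runs over the finitely generated submodules of $Q$ containing $N$.

Fix $m\geq0$ with $m+b>n$. For $0\neq U\subseteq V_0$, let $G_U$ be the part in degrees $-m,\dots,0$ of a resolution of $U$
by finitely generated projective modules, and let $\pi_U:G_U\to U$ be the augmentation.
The fibre of $\pi_U$ is a module placed in degree $-m$, and its dual lies in $\D^{\geq n+1}$.
Hence $\pi_U^*$ identifies $H^n(G_U^*)$ with $N$. Put $G:=G_{V_0}$ and $\pi:=\pi_{V_0}$.
The inclusion $U\subseteq V_0$ lifts to $\iota_U:G_U\to G$, and $H^n(\iota_U^*)=1_N$.

By \eqref{eq-colim}, there are a finitely generated $L\subseteq Q$ and a morphism $h:G^*\to L[-n]$ such that $H^n(h)$ is the inclusion $N\subseteq L$. Set
$$g:=\eta_G^{-1}h^*:L^*[n]\to G,\qquad f:=H^0(\pi g):\Ext^n_{S^{\op}}(L,C)\to V_0,\qquad V:=\im f.$$

We claim that $V\neq0$. We have $g^*=h^{**}\eta_{G^*}=\eta_{L[-n]}h$, so $H^n((\pi g)^*)\neq0$ by Lemma \ref{lem-refl}(1).
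If $f=0$, then $\pi g$ vanishes on $\tau^{\leq0}(L^*[n])$ and so factors through $\tau^{\geq1}(L^*[n])$.
By \eqref{eq-way}, the dual of the latter complex has no cohomology in degree $n$. This contradiction proves the claim.

Now let $0\neq U\subseteq V$. By \eqref{eq-colim}, there are a finitely generated $L'$ with $L\subseteq L'\subseteq Q$
and a morphism $h':G_U^*\to L'[-n]$ such that $H^n(h')$ is the inclusion of $N$. Let $\lambda:L\to L'$ be the inclusion.
The morphisms $h'\iota_U^*$ and $\lambda[-n]h$ agree on $H^n$. By \eqref{eq-colim} again, they become equal after enlarging $L'$.
Dualizing, we get
$$g\circ\lambda^*[n]=\iota_U\,\eta_{G_U}^{-1}\,h'^*.$$
Thus $f$ sends the image of $\Ext^n_{S^{\op}}(L',C)\to\Ext^n_{S^{\op}}(L,C)$ into $U$.
So $V/U$ is a factor module of the cokernel of this map, and that cokernel embeds in $\Ext^{n+1}_{S^{\op}}(L'/L,C)$.
\end{proof}

\begin{theorem}\label{thm-essential}
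Let $\mathfrak a$ be an ideal such that $R/\mathfrak a$ is left Artinian and $\mathfrak a\Ext^{n+1}_{S^{\op}}(L,C)=0$ for all finitely generated $L$.
Then $E^n(C)$ has an essential socle. In particular, this is so if $C$ is dualizing.
\end{theorem}

\begin{proof}
Let $V$ be as in Theorem \ref{thm-defect}. Then $\mathfrak aV$ is contained in every non-zero submodule of $V$.
Either $\mathfrak aV$ is simple, or $\mathfrak aV=0$ and $V$ is Artinian. In both cases $V$ has a simple submodule.
If $C$ is dualizing, Lemma \ref{lem-refl}(2) allows us to take $\mathfrak a=R$.
\end{proof}

Let $\Add C$ be the class of direct summands of direct sums of copies of $C$.
Over a Gorenstein ring, every module of finite injective dimension has finite projective dimension \cite[Theorem 2]{Iw}.
So the next result includes \cite[Theorem 3.3]{HZ}.

\begin{theorem}\label{thm-module}
Assume that $C$ is a bimodule and that $E^n(C)$ has an essential socle.
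If $\id_RM=n$ and $M$ has a finite resolution by modules in $\Add C$, then $E^n(M)$ has an essential socle.
\end{theorem}

\begin{proof}
Since $R$ is left Noetherian, every module with a finite resolution by modules in $\Add C$ has injective dimension at most $n$.
Hence there is an epimorphism $C^{(I)}\to M$ whose kernel has injective dimension at most $n$.
For $0\neq V\subseteq E^n(M)$, the class of the inclusion therefore lifts to $\Ext^n_R(V,C^{(I)})$.
By Lemma \ref{lem-last}(2), the lift has non-zero restriction to every non-zero submodule.
By Lemma \ref{lem-last}(3), $V$ embeds in $E^n(C)^{(I)}$, which has an essential socle.
\end{proof}

We turn to fully bounded rings, and compare the two module structures on a Tor group.
For earlier homological work on these rings, see \cite{Br}.

\begin{theorem}\label{thm-fbn}
Let $R$ and $S$ be FBN rings, and let $M$ be an $R$-$S$-bimodule that is finitely generated on both sides.
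If $\id_RM=n<\infty$, then $E^n(M)$ has an essential socle.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem-fbn}(1), $E^n(M)$ contains a non-zero left ideal of a prime factor ring $A$ of $R$ that is not Artinian.
By Lemma \ref{lem-last}, the $A$-$S$-bimodule $N:=\Ext^n_R(A,M)$ is non-zero.
Right multiplication by a regular element $c\in A$ is monic on $A$, so $c$ acts surjectively on $N$.
As $N_S$ is Noetherian, $c$ acts bijectively.

Let $Q$ be the injective envelope of a simple factor module of $N_S$. By \cite[Theorem 3.2.13]{EJ}, there is an isomorphism of right $A$-modules
$$\Hom_{S^{\op}}(N,Q)\cong\Tor_n^R(\Hom_{S^{\op}}(M,Q),A).$$
The left side is non-zero and torsion-free. We obtain a contradiction by showing that the right side is torsion.

Let $f\in\Hom_{S^{\op}}(M,Q)$. By Lemma \ref{lem-fbn}(2), $f$ factors through $\overline M:=M/M\mathfrak b$ for an ideal $\mathfrak b$ with $S/\mathfrak b$ Artinian.
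By Lemma \ref{lem-fbn}(3), $_R\overline M$ has finite length.
If $\mathfrak c$ is its annihilator, then $R/\mathfrak c$ embeds in a finite direct sum of copies of $\overline M$. So $R/\mathfrak c$ is Artinian, and $f\mathfrak c=0$.
Thus $\Hom_{S^{\op}}(M,Q)$ is a directed union of modules of finite length whose composition factors are summands of simple Artinian factor rings $R/\mathfrak m$.

Each $\Tor^R_n(R/\mathfrak m,A)$ is finitely generated over $R/\mathfrak m$ on the left and over $A$ on the right.
By Lemma \ref{lem-fbn}(3), it has finite length over $A$. It is therefore torsion, because $A$ is prime and not Artinian.
Torsion modules are closed under subquotients, extensions and direct limits, so the proof is complete.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Fix $n\geq2$. We first construct a ring $B$ of left self-injective dimension at most two that has a chain of $n+1$ vertices.
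We then glue a Weyl algebra to the end of this chain by an idealizer.

The ring $B$ is a variant of the ring of Shaul \cite{Sh}, whose construction builds on that of Stafford and Warfield \cite{SW}.
The idea of taking a trivial extension of a hereditary ring along a non-surjective shift is from \cite{Sh}.
We use algebras of degree three in place of quaternions, so that the chain can be attached.

\subsection{The ring $B$}

Let $\omega\in\mathbb C$ be a primitive cube root of unity. Consider the domain generated over $\mathbb C$ by $u_i,v_i$ $(i\in\mathbb Z)$,
where $v_iu_i=\omega u_iv_i$ and all other pairs of generators commute. Let $\sigma$ be the automorphism that raises all indices by one.
Put $p_i:=u_i^3-1$, and let $O$ be the localization of $\mathbb C[u_i^3,v_i^3\mid i\in\mathbb Z]$ at the polynomials divisible by no $p_i$.
Then $O$ is factorial with primes $p_i$, and $p_i+p_j$ is a unit for $i\neq j$. So $O$ is a principal ideal domain.

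Each $Q_i:=O[u_i,v_i]$ is an Azumaya $O$-algebra of rank $9$. With $F:=O/p_0O$ we have $Q_0/p_0Q_0\cong M_3(F)$.
Let $H_0\subseteq Q_0$ be the preimage of the upper triangular matrices, and put $H_i:=\sigma^i(H_0)$. Taking tensor products over $O$, define the domains
$$D:=\bigotimes_{i<0}Q_i\otimes\bigotimes_{i\geq0}H_i\ \subseteq\ D':=\sigma(D)=\bigotimes_{i\leq0}Q_i\otimes\bigotimes_{i>0}H_i.$$
The $F$-algebra $\Delta:=\bigotimes_{i\neq0}Q_i/p_0Q_i$ is a central localization of a quantum polynomial ring, so it is a domain.
It is a directed union of finite-dimensional central simple $F$-algebras, so it is a division ring.
Since $p_iQ_i\subseteq H_i$, we have $D'/p_0D'=M_3(\Delta)$, and $D/p_0D'$ is the subring of upper triangular matrices.

Let $k$ be $\Delta$, regarded as a $D$-$\Delta$-bimodule through the middle diagonal entry.
Let $M$ be $D'$, regarded as a $D$-bimodule with the natural left action and with right action through $\sigma$.

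\begin{lemma}\label{lem-D}
The ring $D$ is hereditary and Noetherian, and $M$ is finitely generated on both sides.
Right multiplication identifies $D$ with $\RHom_D(M,M)$ and $\Delta$ with $\RHom_D(k,k)$. Moreover, $\RHom_D(M,k)=0=\RHom_D(k,M)$.
\end{lemma}

\begin{proof}
For $i<0$, put $\mathfrak r_i:=p_iD$. For $i\geq0$, let $\mathfrak r_i$ be the ideal generated by the preimage in $H_i$ of the strictly upper triangular matrices.
In the latter case $\mathfrak r_i^3=p_iD$, as one checks in the $p_i$-adic completion of $Q_i$, which is a matrix ring.
So every $\mathfrak r_i$ is invertible, and hence finitely generated projective on both sides.
Also $D/\mathfrak r_i$ is isomorphic to $M_3(\Delta)$ or $\Delta^3$.
Thus, for $0\neq c\in O$, the module $D/cD$ has finite length on both sides, with composition factors of projective dimension at most one.
Every non-zero one-sided ideal of $D$ contains such a $c$, since $D$ is a union of domains that are finite over $O$.
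Therefore $D$ is Noetherian and hereditary.

The module $M$ is free of rank one on the right. On the left it is isomorphic to the ideal $p_0D'$ of $D$, so it is finitely generated projective.
Since $p_0D'\subseteq D$, every endomorphism $\phi$ of $_DM$ satisfies $\phi(d)=d\phi(1)$. So its endomorphisms are the right multiplications by $D'=\sigma(D)$.

The left module $M/p_0M$ is a sum of three copies of the column module $\Delta^3$.
This is uniserial of length three, and $k$ occurs only as its middle factor.
Hence $\Hom_D(M,k)=0$ and $\Ext^1_D(k,M)\cong\Hom_D(k,M/p_0M)=0$. Clearly $\Hom_D(k,M)=0$.

Let $\mathfrak m$ be the annihilator of $_Dk$. From $\Hom_D(M,k)=0$ we get $\mathfrak mD'=D'$, so $p_0D'\subseteq\mathfrak m^2$.
The ideal $\mathfrak m/p_0D'$ is generated by an idempotent. Hence $\mathfrak m=\mathfrak m^2$, and $\Ext^1_D(k,k)=0$.
\end{proof}

Let $x$ be a central indeterminate fixed by $\sigma$, and let $\widetilde O$ be the localization of $O[x]$ at $1+xO[x]$.
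A tilde will denote $\widetilde O\otimes_O-$. The ring $\widetilde D$ is Noetherian of global dimension at most two. The ring
$$A:=\widetilde\Delta=\Delta\otimes_FF[x]_{(x)}$$
is a Noetherian local domain with $A/xA=\Delta$. Its non-zero one-sided ideals are the $x^iA$, and $A[x^{-1}]$ is a division ring.

Let $\Gamma:=A_0\times\cdots\times A_n\times\widetilde D$, where each $A_i$ is a copy of $A$. Let $\Theta$ be the $\Gamma$-bimodule that is the direct sum of
\begin{itemize}
\item $A$, as an $A_i$-$A_{i-1}$-bimodule, for each $1\leq i\leq n$;
\item $\widetilde k$, as a $\widetilde D$-$A_n$-bimodule;
\item $\widetilde M$, as a $\widetilde D$-bimodule.
\end{itemize}
The trivial extension $B:=\Gamma\ltimes\Theta$ is Noetherian, and $x$ is a central regular element of it.

A left $B$-module $Y$ has components $Y_0,\dots,Y_n,Y_\infty$ for the factors of $\Gamma$.
The component $Y_\infty$ is a submodule, and the others form a complex $Y_0\to\cdots\to Y_n$ of $A$-modules.
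We write $H^i(Y)$ for the cohomology of this complex. The $B$-modules with $Y_\infty=0$ are exactly such complexes.

\begin{lemma}\label{lem-B}
For every left $B$-module $Y$,
$$\Ext^j_B(Y,B)\cong\bigoplus_{i=1}^n\Ext^j_A(Y_i,A)\oplus\Ext^j_{\widetilde D}(Y_\infty,\widetilde k\oplus\widetilde M).$$
In particular, this group vanishes for $j\geq3$, and for $j\geq2$ if $Y_\infty=0$.
\end{lemma}

\begin{proof}
We use the argument familiar from \cite{FGR}. By Lemma \ref{lem-D} and flat base change, right multiplication identifies $\Gamma$ with $\RHom_\Gamma(\Theta,\Theta)$.
So the projection $B\to\Theta$ induces an isomorphism $B\cong\RHom_\Gamma(B,\Theta)$ of left $B$-modules.
By adjunction, $\RHom_B(Y,B)\cong\RHom_\Gamma(Y,\Theta)$.
\end{proof}

\subsection{A complex over the Weyl algebra}

From now on, $S$ is the Weyl algebra over $A$, with generators $y,z$ that commute with $A$ and satisfy $zy-yz=1$.
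Both $S$ and $\overline S:=S/xS=A_1(\Delta)$ are Noetherian domains.

The algebra $A_1(F)$ is hereditary \cite[Theorem 7.5.8]{MR}, and it remains so after tensoring with a finite-dimensional central simple $F$-algebra.
Hence the directed union $\overline S$ has weak dimension at most one. Being Noetherian, it is hereditary.
As $S$ is a central localization of $\overline S[x]$, its global dimension is at most two.

Put
$$w:=1-x(y+z),\qquad a_1:=z,\quad a_2:=ywz,\quad a_3:=y,\quad a_4:=1.$$
Let $P:=\bigoplus_{i=1}^4a_iS\subseteq S^4$, a free right $S$-module of columns, and let $W:=S^4/P$.
We make $W$ into a $B$-$S$-bimodule by placing the complex
$$S/zS\xrightarrow{\ yw\cdot\ }S/ywzS\twoheadrightarrow S/yS$$
in positions $n-2$, $n-1$, $n$. Since each $a_i$ is non-zero modulo $x$, the element $x$ acts injectively on $W$.

The only cohomology of this complex is $H^{n-1}(W)\cong N:=S/wS$, which is non-zero.
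We have $Nx=N$, so $x$ acts bijectively on the Noetherian module $N_S$.
Thus $N$ is a left vector space over $A[x^{-1}]$, and in particular an injective left $A$-module.

\begin{lemma}\label{lem-ker}
For every finitely generated left or right $S$-module $Z$, the kernel of each $a_i$ on $Z$ is finitely generated over $A$.
\end{lemma}

\begin{proof}
Reversing products and exchanging $y$ and $z$ fixes $w$ and $a_2$. So it suffices to treat left modules.
If $U$ is an $A$-submodule of $\Ker z$, then, as in Kashiwara's lemma, $SU=\bigoplus_jy^jU$ and $SU\cap\Ker z=U$.
Hence $\Ker z$ is Noetherian over $A$. The same holds for $\Ker y$.

As $wz$ maps $\Ker a_2$ into $\Ker y$, it remains to treat $\Ker wz$.
The elements killed by a power of $w$ form a submodule $Z'$, since $[w,y]$ and $[w,z]$ are central.
The element $w$ acts injectively on $Z/Z'$, so $\Ker wz$ maps into the kernel of $z$ on $Z/Z'$. We show that this map is monic.

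Suppose that $0\neq v\in Z'$ and $wzv=0$. Take $j\geq1$ minimal with $w^jv=0$, and put $v':=w^{j-1}v\neq0$.
From $wz-zw=x$ we get $0=w^jzv=jxv'$. Then $v'=wv'+(y+z)xv'=0$, a contradiction.
\end{proof}

Let $V$ be the $B$-module consisting of $A$ in position $0$.

\begin{lemma}\label{lem-W}
Let $Y$ be a left $B$-module.
\begin{enumerate}
\item[{\rm (1)}] For $j\geq2$, the group $\Ext^j_B(Y,W)$ is a subquotient of $\Hom_A(H^{n-1-j}(Y),N)$.
The same holds for $j=1$ if $Y_{n-1}$ and $Y_n$ are free over $A$.
\item[{\rm (2)}] $\Ext^{n-1}_B(V,W)\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $A$-module $Z$ and $1\leq i\leq n$, let $I_i(Z)$ be the complex $Z\xrightarrow{1}Z$ in positions $i-1,i$. Let $I_0(Z)$ be $Z$ in position $0$.
The exact functor $I_i$ is right adjoint to the exact functor $Y\mapsto Y_i$, so
$$\Ext^j_B(Y,I_i(Z))\cong\Ext^j_A(Y_i,Z).$$
The module $W$ has a filtration with factors $I_{n-1}(S/zS)$, $N'$ and $I_n(S/yS)$, where $N'$ is $N$ in position $n-1$.
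The outer factors contribute nothing in the degrees considered in (1), since $A$ is hereditary. They contribute nothing in any degree when $Y=V$.
The middle factor has the injective resolution $I_{n-1}(N)\to I_{n-2}(N)\to\cdots\to I_0(N)$. Hence
$\Ext^j_B(Y,N')\cong\Hom_A(H^{n-1-j}(Y),N)$ for $j\geq1$. Both assertions follow.
\end{proof}

\subsection{The idealizer}

Define
$$R:=\{(\beta,s)\in B\times M_4(S)\mid sP\subseteq P,\ \text{and $s$ acts on $W=S^4/P$ as $\beta$ does}\}.$$
The element $x$ is central and regular in $R$. Since $S^4$ is free, the projection $R\to B$ is epic.
Its kernel is $J:=aM_4(S)$, where $a=\operatorname{diag}(a_1,\dots,a_4)$.
The matrix unit $e:=e_{44}$ lies in $J$. We have $eRe=S$ and $Re=P$, and $eR$ is the free left $S$-module of rows. Moreover,
$$J=ReR\cong P\otimes_SeR.$$
So $J$ is idempotent and projective on both sides, and $J\cong P^4$ as a left $R$-module.

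Let $Y,Y'$ be left $B$-modules, $X$ a left $R$-module and $Z$ a left $S$-module. Then
\begin{equation}\label{eq-ext}
\begin{gathered}
\Ext^j_R(Y,Y')\cong\Ext^j_B(Y,Y'),\qquad \Ext^j_R(P\otimes_SZ,X)\cong\Ext^j_S(Z,eX),\\
\Ext^j_R(Y,P)\cong\Ext^{j-1}_B(Y,W).
\end{gathered}
\end{equation}
The first formula holds because $\Tor^R_i(B,B)=0$ for $i>0$, and the second because $P_S$ is free.
For the third, $S^4\cong\Hom_S(eR,S)$ gives $\RHom_R(Y,S^4)\cong\RHom_S(eY,S)=0$. Now use the exact sequence $0\to P\to S^4\to W\to0$ of $R$-$S$-bimodules.

Let $K(Z)$ be the submodule of $P\otimes_SZ$ annihilated by $J$, and put $\Phi(Z):=(P\otimes_SZ)/K(Z)$.
No non-zero element of $Z^4$ is annihilated by $J$, while $e$ annihilates the kernel of $P\otimes_SZ\to Z^4$. So $K(Z)$ equals this kernel.
Explicitly, $K(Z)$ is the complex of kernels on $Z$
\begin{equation}\label{eq-K}
\Ker z\hookrightarrow\Ker ywz\xrightarrow{\ wz\ }\Ker y,
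\end{equation}
placed in positions $n-2$, $n-1$, $n$.

The next proof follows the usual criteria for idealizers \cite{St}, \cite[Section 2]{Ro}.

\begin{proposition}\label{prop-noeth}
The ring $R$ is left and right Noetherian.
\end{proposition}

\begin{proof}
Let $I$ be a left ideal. The module $I/(I\cap J)$ is a left ideal of $B$, and $JI=ReI$ is finitely generated because $eI\subseteq eR$ is finitely generated over $S$.
The module $(I\cap J)/JI$ lies in $J/JI\cong P\otimes_S(eR/eI)$ and is annihilated by $J$.
So it lies in $K(eR/eI)$, which is Noetherian by Lemma \ref{lem-ker}. Thus $I$ is finitely generated.

For a right ideal $I$, the modules $I/(I\cap J)$ and $IJ=IeR$ are finitely generated in the same way.
Here $J/IJ$ is the module of rows $Z^4$, where $Z=P/Ie$.
Its submodule annihilated by $J=aM_4(S)$ is the direct sum of the kernels of the $a_i$ on $Z$.
This is Noetherian by Lemma \ref{lem-ker}, and it contains $(I\cap J)/IJ$.
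\end{proof}

Call a finitely generated left $S$-module $Z$ {\it basic} if it is of one of the following types:
\begin{enumerate}
\item[{\rm (a)}] $x$ acts injectively on $Z$;
\item[{\rm (b)}] $xZ=0$, and $y$ and $z$ act injectively on $Z$;
\item[{\rm (c)}] $Z\cong\overline S/\overline Sz$ or $Z\cong\overline S/\overline Sy$.
\end{enumerate}

\begin{lemma}\label{lem-filter}
Every finitely generated left $R$-module $X$ has a finite filtration in which each factor is a $B$-module or is $\Phi(Z)$ with $Z$ basic.
\end{lemma}

\begin{proof}
The modules of type (c) are simple, so every non-zero finitely generated $S$-module has a non-zero basic submodule.
By Noetherian induction, there is a chain $0=Z_0\subseteq\cdots\subseteq Z_r=eX$ with basic factors.
The quotient $X/RZ_r$ is a $B$-module. Put $Z:=Z_i/Z_{i-1}$. Then $RZ_i/RZ_{i-1}$ is the quotient of $P\otimes_SZ$ by a submodule annihilated by $e$,
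and this submodule is contained in $K(Z)$. So $RZ_i/RZ_{i-1}$ maps onto $\Phi(Z)$, and the kernel is a $B$-module.
\end{proof}

\begin{proposition}\label{prop-Phi}
If $Z$ is basic and $j\geq3$, then $\Ext^j_R(\Phi(Z),P)=0=\Ext^j_R(\Phi(Z),R)$.
\end{proposition}

\begin{proof}
Put $K:=K(Z)$. By \eqref{eq-ext} and Lemma \ref{lem-B}, we have $\Ext^j_R(\Phi(Z),B)\cong\Ext^{j-1}_B(K,B)=0$.
In view of the exact sequence
\begin{equation}\label{eq-R}
0\to P^4\to R\to B\to0,
\end{equation}
it suffices to treat $P$. Since $\Ext^j_S(Z,S)=0$, the group $\Ext^j_R(\Phi(Z),P)$ is the cokernel of
$$\rho_j:\Ext^{j-1}_R(P\otimes_SZ,P)\to\Ext^{j-1}_R(K,P)\cong\Ext^{j-2}_B(K,W).$$
By \eqref{eq-K}, $H^i(K)=0$ for $i\leq n-2$. So Lemma \ref{lem-W}(1) shows that the target is zero for $j\geq4$.

Let $j=3$. In type (a), the components of $K$ are finitely generated and torsion-free over $A$, hence free. So the target is again zero.
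In type (b), $K=0$.

In type (c), $x$ annihilates $K$, so the target is $\Hom_B(K,W/xW)$.
If $Z=\overline S/\overline Sz$, then $K=I_{n-1}(\Delta)$ and the target is $\overline S/z\overline S$.
If $Z=\overline S/\overline Sy$, then $K$ is $\Delta$ in position $n$ and the target is $\overline S/y\overline S$.
In both cases the target is a simple right $S$-module. As $\rho_3$ is $S$-linear, we need only show that $\rho_3\neq0$.

Put $\overline P:=P\otimes_S\overline S=P/xP$. Rees's change of rings isomorphism identifies $\rho_3$ with the restriction
$$\Ext^1_{R/xR}(P\otimes_SZ,\overline P)\to\Ext^1_{R/xR}(K,\overline P).$$
The presentation of $Z$ gives an extension $0\to\overline P\to\overline P\to P\otimes_SZ\to0$.
If its restriction to $K$ were split, then the non-zero $B$-module $K$ would embed in $\overline P$.
This is impossible, because $\overline S$ is of type (b) and so $K(\overline S)=0$.
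\end{proof}

We can now prove Theorem \ref{thm-C}.

\begin{theorem}\label{thm-counter}
The Noetherian ring $R$ has $\id_RR=n$, and $E^n(R)$ has a non-zero submodule with zero socle.
If $n\geq3$, then $\Ext^n_R(X,R)=0$ for every simple left $R$-module $X$, so the socle of $E^n(R)$ is zero.
\end{theorem}

\begin{proof}
Let $Y$ be a $B$-module and $j>n$. Then $\Ext^j_R(Y,B)=0=\Ext^j_R(Y,P)$ by \eqref{eq-ext} and Lemmas \ref{lem-B} and \ref{lem-W}(1).
So $\Ext^j_R(Y,R)=0$ by \eqref{eq-R}. Together with Lemma \ref{lem-filter} and Proposition \ref{prop-Phi}, this gives $\id_RR\leq n$.

By Lemma \ref{lem-B}, $\Ext^j_B(V,B)=0$ for all $j$. Hence \eqref{eq-R}, \eqref{eq-ext} and Lemma \ref{lem-W}(2) give
$$\Ext^n_R(V,R)\cong\Ext^{n-1}_B(V,W)^4\cong N^4\neq0.$$
Thus $\id_RR=n$, and $x$ acts bijectively on $\Ext^n_R(V,R)$.
The non-zero submodules of $V$ are the $x^iV\cong V$, so $V$ has zero socle.
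Restriction to $x^iV$ corresponds to multiplication by $x^i$ on $\Ext^n_R(V,R)$, so it is monic.
By Lemma \ref{lem-last}(3), $V$ embeds in $E^n(R)$.

Finally, let $n\geq3$ and let $X$ be simple. If $X$ is not a $B$-module, then $\Ext^n_R(X,R)=0$ by Lemma \ref{lem-filter} and Proposition \ref{prop-Phi}.
If $X$ is a $B$-module, then $\Ext^n_R(X,B)=0$, and $\Ext^n_R(X,P)$ is a subquotient of $\Hom_A(H^0(X),N)$.
The component $X_0$ is zero or simple over $A$, so it is annihilated by $x$. Since $x$ acts injectively on $N$, this Hom group is zero.
Hence $\Ext^n_R(X,R)=0$. By Lemma \ref{lem-last}(2), $E^n(R)$ has no simple submodule.
\end{proof}

The same construction shows that full boundedness in Theorem \ref{thm-fbn} cannot be replaced by finite global dimension.
It also shows that the module version in \cite{HZ} does not extend to all finitely generated modules of finite injective dimension.

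\begin{proposition}\label{prop-regular}
For every $n\geq2$ there are a Noetherian ring $R'$ of finite global dimension and an idempotent $e\in R'$ such that
$\id_{R'}R'e=n$ and the socle of $E^n(R'e)$ is not essential. If $n\geq3$, this socle is zero.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the factor ring of $B$ whose modules are the complexes $Y_0\to\cdots\to Y_n$, and define $R'$ as $R$ was defined, with $\Lambda$ in place of $B$.
Lemma \ref{lem-B} was not used for the Noetherian property or for any computation of $\Ext(-,P)$.
These arguments therefore give the assertions about $R'e=P$.
The ring $\Lambda$ has finite global dimension, and it has projective dimension at most one over $R'$.
Each $P\otimes_SZ$ has projective dimension at most two. By Lemma \ref{lem-filter}, $R'$ has finite global dimension.
\end{proof}

\end{document}
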